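\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\be}{\bm{e}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\one}{\bm{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

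\title{Linear Codes Achieving the Elias Bound\\ from $O(n\log L)$ Random Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $q$-ary code achieves the \emph{Elias bound} if it is $(\rho,L)$-list-decodable at rate $1-h_q(\rho)-O(1/L)$. The most economical known samplers for linear codes of this kind spend $\Theta(Ln)$ random bits. They work by imitating a random linear code on every $L$-tuple of vectors, and Mosheiff, Resch, Shang and Yuan proved that no such imitation is possible with $o(Ln)$ bits.

We show that $O(n\log L)$ bits suffice. Fix a field $\F_q$ and a rate $R$. For every small gap to capacity $\eps$, down to a constant times $n^{-1/2}$, we use $O(n\log(1/\eps))$ random bits to sample a linear code such that, with probability $1-O(q^{-\eps n})$, both the code and its dual are list-decodable at gap $\eps$ with lists of size $O(1/\eps)$. When $\eps\ge n^{-1/3}$ the list size is $h_q(\rho)/\eps+O(1)$, which equals that of a uniformly random linear code up to an additive constant. Both codes are also within $\eps$ of the Gilbert--Varshamov bound, and both can be encoded in time $n^{1+o(1)}$.

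The parity checks come in $O(\log(1/\eps))$ small-bias layers of geometrically decreasing height. The analysis follows the Fourier spectrum of every list from one layer to the next. The dependence on $n$ remains linear: we do not obtain linear codes from $o(n)$ random bits.
\end{abstract}

\section{Introduction}\label{sec:intro}

A linear code is a subspace $\cC\le\F_q^n$. One wants its \emph{rate} $R=\dim(\cC)/n$ to be large and its codewords to be far apart. Gilbert and Varshamov~\cite{Gil52,Var57} showed that relative distance $\rho$ is attainable at every rate below $1-h_q(\rho)$, where $h_q$ is the $q$-ary entropy function. This is the \emph{GV bound}.

List-decoding~\cite{Eli57,Woz58} measures how spread out a code is in a different way. A code is \emph{$(\rho,L)$-list-decodable} if every Hamming ball of radius $\rho n$ contains fewer than $L$ codewords. Rates above the \emph{capacity} $1-h_q(\rho)$ force exponentially large lists, whereas a random code at gap $\eps$ below capacity has $L=O(1/\eps)$. Following~\cite{MRSY24}, we call this trade-off the \emph{Elias bound}. Meeting it explicitly over a fixed field such as $\F_2$ is a long-standing problem, and a natural measure of progress is the number of random bits that a polynomial-time construction needs.

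\medskip
A uniformly random linear code (RLC) costs $\Theta(n^2)$ bits. Zyablov and Pinsker~\cite{ZP81} bounded its list size by $q^{O(1/\eps)}$, and Guruswami, H{\aa}stad and Kopparty~\cite{GHK11} proved that it achieves the Elias bound. For small fixed $\eps$ its list size is now known to be $h_q(\rho)/\eps+O(1)$. The lower bound is from~\cite{GLM22}. The upper bound is due to Li and Wootters~\cite{LW21} for $q=2$, and to Yuan and Zhu~\cite{YZ26} and Silas~\cite{Sil26} for all $q$.

Cheaper ensembles have been analyzed by comparison with an RLC. An ensemble is \emph{$L$-locally similar} to an RLC if, roughly, it contains any $L$ given vectors with about the probability that an RLC does. List-decodability can be transferred along this relation. In this way the cost was lowered to $O(Ln\log n)$ by LDPC codes~\cite{MRRSW20}, and to $O(Ln)$ by puncturing low-bias codes~\cite{GM22,PP23}. Mosheiff, Resch, Shang and Yuan~\cite{MRSY24} gave a direct algebraic construction with $Ln$ random field elements. With $2Ln$ they obtained a code whose \emph{dual} achieves the Elias bound as well, a feature motivated by cryptography. Brehm, Ishai and Resch~\cite{BIR26} have since combined local similarity with very fast encoding of a code and its dual.

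\medskip
This line of attack cannot go further. As shown in~\cite[Section~5]{MRSY24}, an $L$-locally similar ensemble needs $L(1-R-o(1))n\log_2q$ random bits, because it must contain events of probability about $q^{-L(1-R)n}$. To our knowledge, every previous polynomial-time sampler for linear codes at gap $\eps$ over a fixed field uses $\Omega(n/\eps)$ bits. It has been unclear whether this is the price of approaching capacity or only the price of local similarity.

\subsection{Our Results}\label{sec:results}

We show that it is the latter, and that the dependence on $L$ can be reduced exponentially.

The construction is easy to describe. In a suitable fixed basis, the code is the graph $\{(\bm m,P\bm m)\}$ of a matrix $P$. We cut the rows of $P$ into layers, each holding a small constant fraction of the rows not yet used, and we put the last $O(\eps n)$ rows in one final layer. Each layer is drawn independently from a $q^{-\Theta(n)}$-biased distribution, at a cost of $O(n)$ bits. To take care of the dual, we add a second matrix whose columns are layered in the same manner.

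\begin{theorem}\label{thm:main}
For every prime power $q$ and every $R\in(0,1)$ there is a constant $C_0$ for which the following holds. Let $Rn$ be an integer, let $C_0/\sqrt n\le\eps\le1/C_0$, and put
\[
\rho=h_q^{-1}(1-R-\eps),\qquad \rho^\perp=h_q^{-1}(R-\eps),\qquad \Delta=C_0\Big(1+\frac1{\eps^3n}\Big).
\]
There is a polynomial-time algorithm that uses $O(n\log(1/\eps))$ random bits and outputs a linear code $\cC\le\F_q^n$ of rate $R$ such that, with probability at least $1-15q^{-\eps n}$:
\begin{itemize}
\item $\cC$ is $\big(\rho,\ h_q(\rho)/\eps+\Delta\big)$-list-decodable and has relative distance greater than $\rho$;
\item $\cC^\perp$ is $\big(\rho^\perp,\ h_q(\rho^\perp)/\eps+\Delta\big)$-list-decodable and has relative distance greater than $\rho^\perp$.
\end{itemize}
Both $\cC$ and $\cC^\perp$ can be encoded in time $n^{1+o(1)}$. All implied constants depend only on $q$ and $R$.
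\end{theorem}

Since $\Delta=O(1/\eps)$ throughout the stated range, the code and its dual achieve the Elias bound from $O(n\log L)$ bits, for all $L$ from a constant up to order $\sqrt n$. At the top of this range the cost drops from $\Theta(n^{3/2})$ to $O(n\log n)$. For $\eps\ge n^{-1/3}$ we have $\Delta\le2C_0$, so the saving in randomness costs only an additive constant in the list size.

\paragraph{What is not achieved.}
The question of sampling linear codes on the GV bound from $o(n)$ bits is raised in~\cite{MRSY24} and in~\cite{DMW24}. We do not settle it, and we return to it in Section~\ref{sec:sublinear}. Our theorem concerns distance and list-decodability, and unlike local similarity it does not transfer arbitrary local properties. As with the other ensembles in Table~\ref{tab:summary}, we give no decoding algorithm.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
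Reference & Ensemble & Random bits & Guarantee for the dual\\
\hline
\cite{GHK11} & Random linear code & $O(n^2)$ & Elias\\
\cite{MRRSW20} & LDPC code & $O(Ln\log n)$ & none\\
\cite{GM22,PP23} & Punctured low-bias code & $O(Ln)$ & none\\
\cite{MRSY24} & Linearized polynomials & $Ln$ & GV\\
\cite{MRSY24} & Row and column polynomials & $2Ln$ & Elias\\
\cite{MRSY24} & Any locally similar ensemble & $\Omega(Ln)$ & \\
\hline
Theorem~\ref{thm:main} & Tapered small-bias matrices & $O(n\log L)$ & Elias and GV\\
\hline
\end{tabular}
\caption{Binary linear codes of fixed rate achieving the Elias bound with list size $L$.}
\label{tab:summary}
\end{table}

\subsection{Techniques}\label{sec:techniques}

Let $\F_q^n=W_0\supseteq W_1\supseteq\cdots\supseteq\cC$ be the codes obtained by imposing the layers one at a time. A layer of $r$ checks with bias $q^{-\Theta(n)}$ behaves like a uniform one on any $O(n/r)$ vectors. Thus the first layers can handle only constantly many vectors at once, and only the last ones can handle $L$. This is enough, because the early codes $W_j$ lie well above capacity. Their lists are exponentially large, and a low moment already controls such a list with failure probability $q^{-\Theta(n)}$.

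We take this schedule from the hash functions of gradually increasing independence of Celis, Reingold, Segev and Wieder~\cite{CRSW13}. Their functions are not linear, and their analysis needs almost independent values on arbitrary tuples of distinct inputs. Linear maps cannot provide this. Linearity causes two difficulties.

\paragraph{Keeping all lists near their expected size.}
A list may be full of linear dependencies, so we take moments over checks rather than over codewords. Imposing a layer replaces each Fourier coefficient of a list by a sum of old coefficients, indexed by the linear combinations of the new checks. We show that, for all centers and all frequencies simultaneously, the non-negligible terms of this sum are indexed by a subspace of dimension less than $n/r$. Each layer therefore loses a factor of only about $q^{n/r}$. The total loss is $q^{O(1/\eps)}$, which is absorbed by the gap to capacity. For uniformly random linear maps, much finer estimates of list sizes above capacity are known~\cite{DD24,DLM26}.

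\paragraph{Passing from rank to size.}
The argument of~\cite{ZP81}, applied to the last layer alone, now shows that each list of $\cC$ has rank at most about $h_q(\rho)/\eps$. This would still allow $q^{\Theta(1/\eps)}$ codewords. As in~\cite{GHK11}, we use a triangular chain of linear relations to show that a list with many more elements than its rank is exponentially atypical. Here each relation forces a codeword into the intersection of two balls with distant centers. Such intersections are small, a fact used for list-decoding in~\cite{KLT23}.

The obstacle is that a relation may involve $\Theta(1/\eps)$ codewords, far more than the early layers can handle. We get around it by representing each large group of codewords by a single vector, their sum. We split the sum into its summands only when the layers have become thin enough to follow them. The Fourier bounds from the first step show that no vector has many more splittings than it should. So the saving present in $\F_q^n$ survives all the layers, although a layer of height $r$ is only ever applied to $O(n/r)$ vectors.

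\medskip
The idea of adding a row-structured matrix to a column-structured one, in order to control a code and its dual together, comes from~\cite{MRSY24}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and Conventions}

We write $[n]=\{1,\dots,n\}$. Vectors are in boldface, $\wt(\bx)$ is the number of nonzero coordinates of $\bx$, and $\one_I$ is the indicator vector of $I\subseteq[n]$. The form $\ip{\cdot}{\cdot}$ is the sum of entrywise products, for vectors and for matrices. We fix a nontrivial additive character $\chi$ of $\F_q$. The function
\[
h_q(x)=x\log_q(q-1)-x\log_qx-(1-x)\log_q(1-x)
\]
is inverted on $[0,1-1/q]$. We use Hoeffding's inequality in the following form: if $X$ is a sum of independent variables with ranges of lengths $\ell_i$, then $\Pr[X\le\E X-z]\le\exp(-2z^2/\sum_i\ell_i^2)$ for $z\ge0$.

From now on $q,R,n,\eps,\rho$ are as in Theorem~\ref{thm:main}, and
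\[
k=Rn,\qquad h=h_q(\rho)=1-R-\eps,\qquad \sigma=\min\{R,1-R\}.
\]
A \emph{constant} depends only on $q$ and $\sigma$, so it is the same for a code and its dual. The constant $C_0$ is chosen last. We may therefore assume that $n$, $1/\eps$ and $\eps^2n$ are large compared with all other constants. In particular $\rho$ and $\rho^\perp$ lie between the constants $\rho_-=h_q^{-1}(\sigma/2)$ and $\rho_+=h_q^{-1}(1-\sigma)$. Consequently
\[
\theta:=1-\frac{q\rho}{q-1}
\]
lies between two constants $0<\theta_-\le\theta_+<1$.

\subsection{Small-Bias Matrices}

\begin{definition}
A random matrix $M\in\F_q^{a\times b}$ is \emph{$\beta$-biased} if $|\E\chi(\ip ZM)|\le\beta$ for every nonzero $Z\in\F_q^{a\times b}$.
\end{definition}

Adding a fixed matrix to $M$ preserves this property. Part (b) of the next lemma is the powering construction of~\cite{AGHP92}.

\begin{lemma}\label{lem:bias}
\begin{enumerate}
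\item[(a)] Let $M\in\F_q^{a\times b}$ be $\beta$-biased, let $\bv_1,\dots,\bv_t\in\F_q^b$ be linearly independent, and let $\bz_1,\dots,\bz_t\in\F_q^a$. Then $\Pr[M\bv_i=\bz_i\text{ for all }i]\le q^{-at}+\beta$.
\item[(b)] Let $\psi:\F_{q^N}\to\F_q$ be a nonzero $\F_q$-linear map, and let $\gamma,\xi\in\F_{q^N}$ be independent and uniform. The matrix $\big(\psi(\gamma\xi^{ib+j})\big)_{0\le i<a,\,0\le j<b}$ is $(ab/q^N)$-biased.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability in (a) is $q^{-at}\sum_{\ba_1,\dots,\ba_t}\E\chi\big(\sum_i\ip{\ba_i}{M\bv_i-\bz_i}\big)$. The matrix $\sum_i\ba_i\bv_i^\top$ is nonzero unless all $\ba_i$ vanish, so every term but one has modulus at most $\beta$.

In (b), $\ip ZM=\psi(\gamma\,p_Z(\xi))$ for a nonzero polynomial $p_Z$ of degree less than $ab$. Given any $\xi$ that is not a root of $p_Z$, this is uniform in $\F_q$.
\end{proof}

\subsection{Hamming Balls}

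Let $B=\{\bx\in\F_q^n:\wt(\bx)\le\rho n\}$. This set is invariant under multiplication by nonzero scalars. Define
\[
\varphi(\bu)=q^{-hn}\sum_{\bx\in B}\chi(\ip\bu\bx).
\]

\begin{lemma}\label{lem:ball}
\begin{enumerate}
\item[(a)] $|B|\le q^{hn}$, and hence $|\varphi|\le1$.
\item[(b)] If $\wt(\by-\by')\ge\eta n$ with $\eta>0$, then $|(\by+B)\cap(\by'+B)|\le q^{hn}\exp(-2\theta^2\eta^2n)$.
\item[(c)] For every even $s\ge2$ we have $\sum_{\bu}|\varphi(\bu)|^s\le(1+(q-1)\theta^s)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be the product distribution in which a coordinate is $0$ with probability $1-\rho$ and takes each other value with probability $\rho/(q-1)$. Then $\nu(\bx)\ge q^{-hn}$ for all $\bx\in B$, which gives (a).

If $\be\sim\nu$, then $\wt(\be+\by-\by')$ has mean $\rho n+\theta\,\wt(\by-\by')$. By Hoeffding's inequality it is at most $\rho n$ with probability at most $\exp(-2\theta^2\eta^2n)$. This gives (b).

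For (c), note that $\varphi$ is real and that $\E_{\be\sim\nu}\chi(\ip\bu\be)=\theta^{\wt(\bu)}$. Thus
\[
\sum_{\bu}\varphi(\bu)^s=q^{n-hns}\,\Big|\Big\{(\bx_i)\in B^s:\sum_i\bx_i=\bm0\Big\}\Big|
\le q^n\,\nu^{*s}(\bm0)=\sum_{\bu}\theta^{s\,\wt(\bu)}=(1+(q-1)\theta^s)^n.\qedhere
\]
\end{proof}

\subsection{Triangular Chains}

The following is the simplest case of the increasing-chain lemma of~\cite{GHK11}.

\begin{lemma}\label{lem:chain}
Let $D\ge1$ and let $S\subseteq\F_q^t$ with $|S|>q^{D-1}$. There are $\bw_0,\dots,\bw_D\in S$ and distinct coordinates $i_1,\dots,i_D$ such that, for each $a\in[D]$, the vector $\bw_a-\bw_0$ is nonzero at $i_a$ and zero at $i_{a+1},\dots,i_D$.
\end{lemma}

\begin{proof}
Set $S_D=S$. For $a=D,\dots,1$, given $S_a$ with $|S_a|>q^{a-1}$, choose a coordinate $i_a$ that is not constant on $S_a$. Let $S_{a-1}$ consist of the elements of $S_a$ that take a fixed most frequent value there, and pick $\bw_a\in S_a\setminus S_{a-1}$. Finally pick $\bw_0\in S_0$. The coordinates $i_{a+1},\dots,i_D$ are constant on $S_a$, which contains both $\bw_a$ and $\bw_0$. All the claims follow.
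\end{proof}

\section{Pseudorandom Codes from Tapered Small-Bias Matrices}\label{sec:construction}

Let $\cB=(\bb_1,\dots,\bb_n)$ be an ordered basis of $\F_q^n$. For $\bx\in\F_q^n$, let $\pi(\bx)\in\F_q^k$ list the first $k$ coordinates of $\bx$ in this basis, and let $z(\bx)\in\F_q^{n-k}$ list the others. A matrix $P\in\F_q^{(n-k)\times k}$ defines the code
\[
\cC(\cB,P)=\{\bx\in\F_q^n:z(\bx)=P\pi(\bx)\}.
\]
It has dimension exactly $k$, and $\pi$ is injective on it.

Let $\cB^\dagger=(\bb_n^*,\dots,\bb_1^*)$ be the dual basis in reverse order. Let $P^\dagger$ be $-P^\top$ with the order of its rows and of its columns reversed. The map $P\mapsto P^\dagger$ is linear and satisfies $P^{\dagger\dagger}=P$. A vector with coordinates $(\bm m',\bz')$ in the basis $(\bb_1^*,\dots,\bb_n^*)$ is orthogonal to $\cC(\cB,P)$ exactly when $\bm m'=-P^\top\bz'$. Hence, with $k$ and $n-k$ exchanged on the right,
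\begin{equation}\label{eq:dual}
\cC(\cB,P)^\perp=\cC(\cB^\dagger,P^\dagger).
\end{equation}

\subsection{The Basis}

The randomness of $P$ does not help to separate vectors with the same value of $\pi$. We choose the basis so that a ball never contains too many such vectors.

\begin{definition}
An ordered basis is \emph{$c$-spread} if, for each $\ell\in[n]$, every coset of the span of its last $\ell$ vectors contains at most $q^{(1-c)\ell}$ vectors of weight at most $\rho_+n$.
\end{definition}

\begin{lemma}\label{lem:basis}
There are a constant $c\in(0,1)$ and an explicit basis $\cB$ such that both $\cB$ and $\cB^\dagger$ are $c$-spread. Coordinates in either basis can be converted to standard coordinates with $O(n\log n)$ field operations.
\end{lemma}

\begin{proof}
Let $p$ be the characteristic of $\F_q$. Put $\zeta=(1-1/q-\rho_+)/2$ and $\zeta'=\frac12\min\{\sigma,\zeta/p\}$. Let $d=2^a$ be the largest power of two not exceeding $2\zeta'n$, so that $d\ge\zeta'n$. Take $d$ disjoint \emph{cells} $I_U\subseteq[n]$, indexed by the subsets $U\subseteq[a]$, each of size $p\lfloor n/(pd)\rfloor\ge2$. They cover at least $n-pd\ge(1-\zeta)n$ coordinates. Let $f_U$ be the first element of $I_U$. For $S\subseteq[a]$ define
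\[
\be_S=\sum_{U\supseteq S}\one_{I_U},\qquad \be'_S=\sum_{U\subseteq S}(-1)^{|S\setminus U|}\one_{\{f_U\}}.
\]
M\"obius inversion shows that $\ip{\be'_S}{\be_T}$ is $1$ if $S=T$ and $0$ otherwise. Also $\ip{\be_S}{\be_T}=0$, because $p$ divides the size of a cell. Number the subsets $1,\dots,d$ so that, for each $i$, the subsets of $[i]$ come first.

The basis $\cB$ begins with $\be'_1,\dots,\be'_d$ and ends with $\be_d,\dots,\be_1$. In between are $n-2d$ \emph{middle} vectors: $\one_{\{l\}}-\one_{\{f_U\}}$ for each $l\in I_U$ other than the first and last elements of $I_U$, and $\one_{\{l\}}$ for each $l$ outside the cells.

The middle vectors together with all $\one_{\{f_U\}}$ and all $\one_{I_U}$ form a basis. Indeed, if $l'$ is the last element of $I_U$, then the coefficients of a vector $\bx$ on $\one_{\{f_U\}}$, $\one_{I_U}$ and $\one_{\{l\}}-\one_{\{f_U\}}$ are $\ip\bx{\one_{I_U}}$, $x_{l'}$ and $x_l-x_{l'}$ respectively. So the matrix of this basis and its inverse have $O(n)$ nonzero entries. We obtain $\cB$ from it by applying tensor powers of invertible $2\times2$ matrices to two groups of $d$ vectors. Hence $\cB$ is a basis, and the operation count follows. The middle vectors are orthogonal to every $\be_i$, so $\bb_i^*=\be_i$ for $i\le d$. Thus $\cB^\dagger$ also ends with $\be_d,\dots,\be_1$.

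Given $\ell$, let $2^i$ be the largest power of two not exceeding $\min\{\ell,d\}$. Then $2^i\ge\zeta'\ell$. In either basis, the span of the last $\ell$ vectors contains $V=\mathrm{span}(\be_1,\dots,\be_{2^i})$. The space $V$ is spanned by the indicators of $2^i$ disjoint sets of equal size, obtained by grouping the cells according to $U\cap[i]$. So the weight of a uniform element of a coset of $V$ is a fixed number plus a sum of $2^i$ independent variables in $[0,n/2^i]$. Its mean is at least $(1-1/q)(1-\zeta)n\ge(\rho_++\zeta)n$. By Hoeffding's inequality it is at most $\rho_+n$ with probability at most $\exp(-2\zeta^22^i)$. Averaging over cosets of $V$ proves the lemma with $c=2\zeta^2\zeta'/\ln q$.
\end{proof}

\subsection{The Layers}

With $c$ in hand, choose the following constants in order.
\begin{itemize}
\item A number $\eta\in(0,\rho_-/2]$ with $h_q(\eta)\le\sigma/(4q)$.
\item An integer $D$ with $\exp(-2\theta_-^2\eta^2D)\le q^{-6-4/c}$. Put $Q=D+q^D$.
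\item An even integer $s_0\ge2$ with $(1+(q-1)\theta_+^{s_0})^Q\le q$.
\item An integer $A\ge\max\{18,\,4/c,\,Qs_0\}$. Put $\beta=q^{-An}$.
\end{itemize}
Next we fix the heights of the layers. Let $m_0=n-k$. As long as $m_{j-1}>2\eps n/c$, set
\[
r_j=\lfloor cm_{j-1}/24\rfloor,\qquad m_j=m_{j-1}-r_j,\qquad t_j=\lceil n/r_j\rceil .
\]
Let $J\ge1$ be the first index with $m_J\le2\eps n/c$, and set $r_{J+1}=m_J$.

For $j\le J$ the heights $r_j$ are non-increasing, $n\le r_jt_j\le2n$, and
\begin{equation}\label{eq:height}
r_j\ge cm_{j-1}/25\ge2\eps n/25 .
\end{equation}
Thus the $m_j$ decrease geometrically, so $J=O(\log(1/\eps))$ and $t_1+\dots+t_J=O(1/\eps)$. Put $K_j=q^{t_1+\dots+t_j}$ and $K=K_J$. Since $\eps^2n$ is large,
\begin{equation}\label{eq:K}
\kappa:=\log_q(2K)=O(1/\eps)\qquad\text{and}\qquad\kappa\le\eps n/25 .
\end{equation}

\begin{definition}
A random matrix $P\in\F_q^{(n-k)\times k}$ is \emph{tapered} if its consecutive blocks of rows $P_1,\dots,P_{J+1}$, of heights $r_1,\dots,r_{J+1}$, are independent and $\beta$-biased. These blocks are its \emph{layers}.
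\end{definition}

Our ensemble is defined as follows. Take $\cB$ from Lemma~\ref{lem:basis}. Draw a tapered matrix $P'\in\F_q^{(n-k)\times k}$ and, independently, a matrix $P''\in\F_q^{k\times(n-k)}$ that is tapered for rate $1-R$. Every layer is sampled by Lemma~\ref{lem:bias}(b) with $N=(A+1)n$. Output
\[
\cC=\cC\big(\cB,\ P'+(P'')^\dagger\big).
\]

\begin{proposition}\label{prop:cost}
This ensemble uses $O(n\log(1/\eps))$ uniform elements of $\F_q$ and can be sampled in polynomial time. Once it is sampled, $\cC$ and $\cC^\perp$ can be encoded in time $n^{1+o(1)}$.
\end{proposition}

\begin{proof}
There are $O(\log(1/\eps))$ layers, each given by two elements of $\F_{q^N}$. For fixed $q$, an irreducible polynomial of degree $N$ can be found deterministically in polynomial time~\cite{Sho90}.

For encoding, by~\eqref{eq:dual} and Lemma~\ref{lem:basis} it suffices to multiply a vector $\bv$ by one layer $M$, or by $M^\top$. View $\bv$ as the coefficient vector of a polynomial $v$. In the notation of Lemma~\ref{lem:bias}(b),
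\[
(M\bv)_i=\psi\big(\gamma\,v(\xi)\,(\xi^b)^i\big),\qquad (M^\top\bv)_j=\psi\big(\gamma\,v(\xi^b)\,\xi^j\big).
\]
Apart from $O(\log n)$ polynomial multiplications, each product takes two steps. One evaluates a polynomial of degree less than $N$ at an element of $\F_{q^N}$ (modular composition). The other evaluates a linear functional on the first $N$ powers of an element (modular power projection). Over a fixed finite field, both take time $N^{1+o(1)}$~\cite{KU11}.
\end{proof}

Sections~\ref{sec:smooth} and~\ref{sec:size} prove the following statement.

\begin{theorem}\label{thm:tapered}
Let $\cB$ be $c$-spread and let $P$ be tapered. With probability at least $1-7q^{-\eps n}$, the code $\cC(\cB,P)$ has no nonzero codeword in $B$, and every translate of $B$ contains at most $h/\eps+O(1+1/(\eps^3n))$ codewords.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every fixed $P''$, the matrix $P'+(P'')^\dagger$ is tapered, so Theorem~\ref{thm:tapered} applies to $\cC$. By~\eqref{eq:dual} we have $\cC^\perp=\cC(\cB^\dagger,(P')^\dagger+P'')$. For every fixed $P'$ this matrix is tapered for rate $1-R$, so the theorem applies to $\cC^\perp$ as well. The total failure probability is at most $14q^{-\eps n}$.

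The field elements counted in Proposition~\ref{prop:cost} can be generated, jointly within statistical distance $q^{-n}$ of uniform, from $O(n\log(1/\eps))$ bits. This adds at most $q^{-n}$ to the failure probability. The running times are given by the same proposition.
\end{proof}

\section{The Spectra of the Intermediate Lists}\label{sec:smooth}

Let $\cB$ and $P$ be as in Theorem~\ref{thm:tapered}, and write $\cC=\cC(\cB,P)$. Split $z(\bx)$ into blocks $z_1(\bx),\dots,z_{J+1}(\bx)$ matching the layers. For $0\le j\le J$ define
\[
W_j=\{\bx:z_i(\bx)=P_i\pi(\bx)\text{ for all }i\le j\},\qquad \cL_j(\by)=W_j\cap(\by+B).
\]
Then $|W_j|=q^{k+m_j}$, and $W_j\cap\ker\pi$ is the span of the last $m_j$ vectors of $\cB$. The natural scale for $|\cL_j(\by)|$ is
\[
\mu_j=q^{hn}\,|W_j|/q^n=q^{m_j-\eps n}.
\]
We compare the normalized Fourier transform of a list with that of the ball:
\[
F_j(\by,\bu)=\frac1{\mu_j}\sum_{\bx\in\cL_j(\by)}\chi(\ip\bu\bx),\qquad
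G_j(\bu)=\max_{\bv\in W_j^\perp}|\varphi(\bu+\bv)| .
\]
Let $\tau_0=0$ and $\tau_j=q^{-r_j}$ for $j\in[J]$. This sequence is non-decreasing.

\begin{definition}
The code $W_j$ is \emph{smooth} if $|F_j(\by,\bu)|\le K_j\,(G_j(\bu)+\tau_j)$ for all $\by,\bu\in\F_q^n$.
\end{definition}

The code $W_0=\F_q^n$ is smooth, since $K_0=1$ and $|F_0(\by,\bu)|=|\varphi(\bu)|$. Taking $\bu=\bm0$ shows that a smooth $W_j$ satisfies
\begin{equation}\label{eq:listsize}
|\cL_j(\by)|\le2K\mu_j\qquad\text{for all }\by .
\end{equation}

\begin{lemma}\label{lem:step}
Let $j\in[J]$, and fix $P_1,\dots,P_{j-1}$ so that $W_{j-1}$ is smooth. Then $W_j$ is smooth with probability at least $1-q^{-3n}$.
\end{lemma}

\begin{proof}
Write $r=r_j$, $t=t_j$, $m=m_{j-1}$ and $\mu=\mu_{j-1}$. For $\ba\in\F_q^r$, define $\bv_{\ba}\in W_j^\perp$ by
\[
\ip{\bv_{\ba}}\bx=\ip\ba{z_j(\bx)-P_j\pi(\bx)}\qquad\text{for all }\bx .
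\]
On $W_{j-1}$, the indicator function of $W_j$ equals $q^{-r}\sum_{\ba}\chi(\ip{\bv_{\ba}}\bx)$. Since $\mu_j=q^{-r}\mu$,
\begin{equation}\label{eq:recursion}
F_j(\by,\bu)=\sum_{\ba\in\F_q^r}F_{j-1}(\by,\bu+\bv_{\ba}).
\end{equation}
Call $\ba$ \emph{heavy} for $(\by,\bu)$ if its term in this sum has modulus greater than $q^{-2r}$.

Fix $\by$, $\bu$ and linearly independent $\ba_1,\dots,\ba_t$, and consider
\[
\Phi=\E_{P_j}\ \prod_{i=1}^t|F_{j-1}(\by,\bu+\bv_{\ba_i})|^2 .
\]
Expanding the product writes $\mu^{2t}\Phi$ as a sum over $t$ pairs $(\bx_i,\bx_i')\in\cL_{j-1}(\by)^2$. Each term is a number of modulus one times $\E\chi(-\ip Z{P_j})$, where
\[
Z=\sum_{i=1}^t\ba_i\,\pi(\bx_i-\bx_i')^\top .
\]
If $Z\ne0$, the term has modulus at most $\beta$. Because the $\ba_i$ are independent, $Z=0$ only if $\pi(\bx_i)=\pi(\bx_i')$ for every $i$. In that case $\bx_i-\bx_i'$ lies in the span of the last $m$ basis vectors. As $\cB$ is $c$-spread, each $\bx_i$ then leaves at most $q^{(1-c)m}$ choices for $\bx_i'$. Moreover
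\[
q^{(1-c)m}/\mu=q^{\eps n-cm}\le q^{-cm/2}\le q^{-12r},
\]
since $m>2\eps n/c$ and $r\le cm/24$. By~\eqref{eq:height} and~\eqref{eq:K} we have $(2K)^2\le q^r$. Together with~\eqref{eq:listsize}, this gives
\[
\Phi\le(2Kq^{-12r})^t+\beta(2K)^{2t}\le q^{rt}(q^{-12rt}+\beta).
\]
By Markov's inequality, $\ba_1,\dots,\ba_t$ are all heavy with probability at most $q^{4rt}\Phi$. Take a union bound over $\by$, $\bu$ and the $\ba_i$, and recall that $n\le rt\le2n$. The probability that some pair $(\by,\bu)$ has $t$ independent heavy vectors is at most
\[
q^{2n}\cdot q^{6rt}(q^{-12rt}+\beta)\le q^{-4n}+q^{14n}\beta\le q^{-3n}.
\]

Outside this event, every pair has at most $q^{t-1}$ heavy vectors. Since $W_{j-1}^\perp\subseteq W_j^\perp$ and $\bv_{\ba}\in W_j^\perp$, we have $G_{j-1}(\bu+\bv_{\ba})\le G_j(\bu)$. Bounding the heavy terms of~\eqref{eq:recursion} by the smoothness of $W_{j-1}$, we get
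\[
|F_j(\by,\bu)|\le q^{t-1}K_{j-1}\big(G_j(\bu)+\tau_{j-1}\big)+q^r\cdot q^{-2r}
\le q^tK_{j-1}\big(G_j(\bu)+\tau_j\big).\qedhere
\]
\end{proof}

We use smoothness in two ways. First, it allows the last layer to bound the rank of every list.

\begin{lemma}\label{lem:rank}
Fix $P_1,\dots,P_J$ so that $W_J$ is smooth. Let $Y\subseteq\F_q^n$ and $t\le2/\eps$. The probability that $\cC\cap(\by+B)$ contains $t$ linearly independent vectors for some $\by\in Y$ is at most $2|Y|\,q^{-(\eps n-\kappa)t}$.
\end{lemma}

\begin{proof}
Such vectors lie in $\cL_J(\by)$, and their images under $\pi$ are independent because $\pi$ is injective on $\cC$. By~\eqref{eq:listsize} there are at most $|Y|(2K\mu_J)^t$ candidate tuples. Since $m_Jt\le4n/c\le An$, Lemma~\ref{lem:bias}(a) shows that each one satisfies the last layer with probability at most $2q^{-m_Jt}$. Finally, $2K\mu_Jq^{-m_J}=q^{\kappa-\eps n}$.
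\end{proof}

Second, sums of many list elements are not concentrated anywhere in $W_j$.

\begin{lemma}\label{lem:sums}
Let $j\in[J]$, let $W_j$ be smooth, and let $s\ge\max\{s_0,t_j\}$. For all $\by\in\F_q^n$ and $\bv\in W_j$,
\[
\Big|\Big\{(\bx_1,\dots,\bx_s)\in\cL_j(\by)^s:\ \sum_i\bx_i=\bv\Big\}\Big|\le\frac{\mu_j^s}{|W_j|}\cdot(2K)^s\,q^{n/Q}.
\]
\end{lemma}

\begin{proof}
Let $U$ be a set of representatives for the cosets of $W_j^\perp$. By Fourier inversion on $W_j$, the count equals
\[
\frac{\mu_j^s}{|W_j|}\sum_{\bu\in U}F_j(\by,\bu)^s\,\chi(-\ip\bu\bv).
\]
Smoothness gives $|F_j(\by,\bu)|^s\le2^{s-1}K^s(G_j(\bu)^s+\tau_j^s)$. By Lemma~\ref{lem:ball} and the choice of $s_0$,
\[
\sum_{\bu\in U}G_j(\bu)^s\le\sum_{\bu\in\F_q^n}|\varphi(\bu)|^{s_0}\le q^{n/Q}.
\]
Also $|U|\,\tau_j^s\le q^{n-r_jt_j}\le1$. The claim follows.
\end{proof}

\section{From Rank to List Size}\label{sec:size}

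We first describe the configurations that arise when a list has many more elements than its rank. We then show that they do not occur.

\begin{definition}\label{def:pattern}
Let $D\le t\le2/\eps$. A \emph{pattern} of size $t$ consists of scalars $\lambda_a\in\F_q$ and $g_{a,i}\in\F_q$, for $a\in[D]$ and $i\in[t]$, such that $g_{a,i}=0$ whenever $a\le i\le D$.

A \emph{realization} of the pattern in $W_j$ consists of $\by,\by'\in\F_q^n$ and $\bx_1,\dots,\bx_t\in\cL_j(\by)$ such that $\pi(\bx_1),\dots,\pi(\bx_t)$ are linearly independent and, for every $a\in[D]$,
\begin{equation}\label{eq:relation}
\bx_a\in\by_a+B\quad\text{and}\quad\wt(\by_a-\by)\ge\eta n,\qquad\text{where }\ \by_a=\lambda_a\by'+\sum_{i=1}^tg_{a,i}\bx_i .
\end{equation}
\end{definition}

Let $\cE_j$ be the event that $W_0,\dots,W_j$ are all smooth.

\begin{proposition}\label{prop:patterns}
The probability that $\cE_J$ holds and some pattern has a realization in $W_J$ is at most $q^{-n}$.
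\end{proposition}

\begin{proof}
Fix a pattern of size $t$. Partition $[t]$ into \emph{classes}: each $i\le D$ is a class by itself, and the indices $i>D$ are grouped according to the column $(g_{a,i})_{a\in[D]}$. There are at most $Q$ classes. Condition~\eqref{eq:relation} depends on the $\bx_i$ only through their sums over classes.

For $T\ge1$, a \emph{$T$-sketch} in $W_j$ consists of
\begin{itemize}
\item centers $\by,\by'\in\F_q^n$;
\item a vector $\bx_i\in\cL_j(\by)$ for each index $i$ in a class of size at most $T$; and
\item a vector $\bv_S\in W_j$ for each class $S$ of size greater than $T$.
\end{itemize}
We require that the images under $\pi$ of all the $\bx_i$ and $\bv_S$ be linearly independent. We also require~\eqref{eq:relation}, with $\bv_S$ standing for $\sum_{i\in S}\bx_i$. For $T\ge t$, a $T$-sketch is the same thing as a realization.

Let $a(T)$ be the number of vectors $\bx_i$ in a $T$-sketch and let $b(T)$ be the number of vectors $\bv_S$. Note that $a(T)+b(T)\le QT$. Define
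\[
X_j(T)=\frac{\text{number of $T$-sketches in $W_j$}}{\mu_j^{a(T)}\,|W_j|^{b(T)}} .
\]
Put $T_j=\max\{s_0,t_j\}$ for $j\in[J]$, and $T_{J+1}=\max\{t,T_J\}$. This sequence is non-decreasing. We will bound $X_0(T_1)$ and then alternate between imposing a layer and raising the threshold.

\medskip\noindent\emph{The initial count.}
To choose a sketch in $W_0$, first choose $\by$ and $\by'$. Next choose all vectors other than $\bx_1,\dots,\bx_D$. There are at most $\mu_0=q^{hn}$ options for each $\bx_i$, and at most $|W_0|$ for each $\bv_S$. Finally choose $\bx_1,\dots,\bx_D$ in order. When we reach $\bx_a$, the point $\by_a$ is already determined, because $g_{a,i}=0$ for $a\le i\le D$. By~\eqref{eq:relation} and Lemma~\ref{lem:ball}(b), there are at most $\mu_0\exp(-2\theta^2\eta^2n)$ options for $\bx_a$. The choice of $D$ gives
\begin{equation}\label{eq:initial}
X_0(T_1)\le q^{2n}\cdot q^{-(6+4/c)n}.
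\end{equation}

\medskip\noindent\emph{Imposing a layer.}
Let $j\in[J]$. A $T_j$-sketch in $W_j$ is a $T_j$-sketch in $W_{j-1}$ all of whose $\ell=a(T_j)+b(T_j)$ vectors satisfy the $j$th layer. We have $r_j\ell\le Qr_jT_j\le Qs_0n\le An$. By Lemma~\ref{lem:bias}(a), a given sketch in $W_{j-1}$ therefore survives with probability at most $2q^{-r_j\ell}$. The denominator in the definition of $X$ shrinks by exactly $q^{-r_j\ell}$. Hence
\begin{equation}\label{eq:impose}
\E[X_j(T_j)\mid P_1,\dots,P_{j-1}]\le2X_{j-1}(T_j).
\end{equation}

\medskip\noindent\emph{Raising the threshold.}
Take a $T_{j+1}$-sketch in $W_j$. For every class $S$ with $T_j<|S|\le T_{j+1}$, replace its vectors by their sum. The result is a $T_j$-sketch, since sums over disjoint nonempty subsets of an independent family are independent. If $W_j$ is smooth, Lemma~\ref{lem:sums} bounds the number of ways to split each sum again. The factors $\mu_j^{|S|}/|W_j|$ in that lemma account exactly for the change of denominator. So for smooth $W_j$,
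\begin{equation}\label{eq:raise}
X_j(T_{j+1})\le\Gamma_jX_j(T_j),\qquad\text{where }\ \Gamma_j=\prod_{S:\ T_j<|S|\le T_{j+1}}(2K)^{|S|}q^{n/Q}.
\end{equation}

\medskip\noindent\emph{Conclusion.}
The event $\cE_{j-1}$ is determined by $P_1,\dots,P_{j-1}$. So~\eqref{eq:raise} and~\eqref{eq:impose} give
\[
\E\big[1_{\cE_j}X_j(T_{j+1})\big]\le\Gamma_j\,\E\big[1_{\cE_{j-1}}X_j(T_j)\big]\le2\Gamma_j\,\E\big[1_{\cE_{j-1}}X_{j-1}(T_j)\big].
\]
Each class contributes to at most one $\Gamma_j$. By~\eqref{eq:K} and $t\le2/\eps$, it follows that $\prod_j\Gamma_j\le(2K)^tq^n\le q^{2n}$. The number of realizations in $W_J$ is $\mu_J^tX_J(T_{J+1})$, and $\mu_J^t\le q^{m_Jt}\le q^{4n/c}$. Using~\eqref{eq:initial}, the probability that $\cE_J$ holds and our pattern is realized is at most
\[
q^{4n/c}\cdot2^J\cdot q^{2n}\cdot q^{2n-(6+4/c)n}=2^Jq^{-2n}.
\]
Permuting the indices greater than $D$ does not affect whether a pattern is realized. Up to such permutations there are at most $q^{D+D^2}(2/\eps+1)^{q^D}$ patterns of all sizes. This number and $2^J$ are both $n^{O(1)}$, so a union bound completes the proof.
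\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tapered}]
Define
\[
t^*=\Big\lceil\frac{(h+\eps)n}{\eps n-\kappa}\Big\rceil,\qquad
t^{**}=\Big\lceil\frac{(h_q(\eta)+\eps)n}{\eps n-\kappa}\Big\rceil .
\]
By~\eqref{eq:K} we have $t^{**}\le t^*\le2/\eps$. Using also $h_q(\eta)\le\sigma/(4q)$ and $h\ge\sigma/2$, we get
\begin{align}
t^*&\le\Big(\frac h\eps+1\Big)\Big(1+\frac{2\kappa}{\eps n}\Big)+1=\frac h\eps+O\Big(1+\frac1{\eps^3n}\Big),\label{eq:tstar}\\
(q-1)t^{**}&\le(q-1)\Big(\frac{2h_q(\eta)}\eps+3\Big)\le\frac h\eps+3q.\label{eq:tstarstar}
\end{align}
Consider the following properties.
\begin{enumerate}
\item[(i)] No nonzero codeword lies in $B$.
\item[(ii)] For every $\by\in B$, the set $\cC\cap(\by+B)$ has rank less than $t^*$.
\item[(iii)] For every $\by$ of weight at most $\eta n$, the set $\cC\cap(\by+B)$ has rank less than $t^{**}$.
\item[(iv)] No pattern has a realization in $W_J$.
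\end{enumerate}
A nonzero $\bx$ with $\pi(\bx)=\bm0$ is never a codeword. By Lemma~\ref{lem:bias}(a), any other nonzero $\bx$ satisfies
\begin{equation}\label{eq:single}
\Pr[\bx\in\cC]\le\prod_{j=1}^{J+1}(q^{-r_j}+\beta)\le2q^{-(n-k)}.
\end{equation}
So (i) fails with probability at most $2q^{-\eps n}$. By Lemma~\ref{lem:step}, $\cE_J$ fails with probability at most $Jq^{-3n}$. Given $\cE_J$, Lemma~\ref{lem:rank} shows that (ii) and (iii) each fail with probability at most $2q^{-\eps n}$, as they involve at most $q^{hn}$ and $q^{h_q(\eta)n}$ centers respectively. Proposition~\ref{prop:patterns} handles (iv). All four properties therefore hold with probability at least $1-7q^{-\eps n}$. Assume that they do.

Let $\cL=\cC\cap(\by+B)$ be nonempty. After translating by a codeword, we may assume that $\bm0$ is a codeword nearest to $\by$. In particular $\by\in B$. Choose $\bx_1,\dots,\bx_t\in\cL$ forming a basis of the span of $\cL$. By (ii), $t<t^*$. Say that $\by$ is \emph{far} if $\wt(\by)\ge\eta n$, and \emph{near} otherwise. If $\by$ is far, call an element of $\cL$ \emph{extra} if it is not one of the $\bx_i$. If $\by$ is near, call it extra if it is nonzero and is not a scalar multiple of any $\bx_i$.

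We claim that there are at most $q^{D-1}$ extra elements. Suppose not. Write $\bx(\bw)=\sum_iw_i\bx_i$, and apply Lemma~\ref{lem:chain} to the coefficient vectors of the extra elements. Reorder the $\bx_i$ so that $i_a=a$ for all $a\in[D]$. Put $\by'=\by-\bx(\bw_0)$, and for $a\in[D]$ put
\[
\omega_a=(\bw_a-\bw_0)_a\ne0,\qquad
\by_a=\omega_a^{-1}\Big(\by'-\sum_{i\ne a}(\bw_a-\bw_0)_i\,\bx_i\Big).
\]
The coefficient of $\bx_i$ in this expression vanishes for $a\le i\le D$, so these coefficients form a pattern. We verify~\eqref{eq:relation}. Consider the codeword $\bz=\bx(\bw_a)-\omega_a\bx_a$. Then $\by_a=\omega_a^{-1}(\by-\bz)$, and so
\[
\bx_a-\by_a=\omega_a^{-1}\big(\bx(\bw_a)-\by\big)\in B,\qquad
\wt(\by_a-\by)=\wt\big((1-\omega_a)\by-\bz\big).
\]
The last weight is at least $\eta n$ in each of the following cases.
\begin{itemize}
\item If $\omega_a=1$, then $\bz\ne\bm0$ because $\bx(\bw_a)$ is extra. The weight exceeds $\rho n$ by (i).
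\item If $\omega_a\ne1$ and $\by$ is far, the weight is the distance from $\by$ to the codeword $\bz/(1-\omega_a)$. This is at least $\wt(\by)$, since $\bm0$ is a nearest codeword.
\item If $\omega_a\ne1$ and $\by$ is near, then again $\bz\ne\bm0$ because $\bx(\bw_a)$ is extra. By (i) the weight is at least $\rho n-\eta n\ge\eta n$.
\end{itemize}
The $\bx_i$ lie in $\cC\subseteq W_J$, and their images under $\pi$ are independent. We have found a realization in $W_J$, contradicting (iv). This proves the claim.

Consequently $|\cL|\le t^*+q^{D-1}$ if $\by$ is far. If $\by$ is near, (iii) gives $|\cL|\le1+(q-1)t^{**}+q^{D-1}$. Since $D$ is a constant, \eqref{eq:tstar} and~\eqref{eq:tstarstar} finish the proof.
\end{proof}

\section{The Remaining Gap to Sublinear Randomness}\label{sec:sublinear}

For large $L$, the lower bound of~\cite{MRSY24} implies that our ensemble is not $L$-locally similar to an RLC. It does still resemble an RLC on single vectors, by~\eqref{eq:single}. As noted in~\cite{MRSY24,DMW24}, this alone costs $\Omega(n)$ bits: some nonzero vector lies in the code with positive probability, and a sampler using $b$ bits has no positive probability below $2^{-b}$. Among ensembles satisfying~\eqref{eq:single}, Theorem~\ref{thm:main} is therefore optimal up to the factor $\log(1/\eps)$.

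Two questions remain. The first is whether this factor can be removed. In our proof, each of the $\Theta(\log(1/\eps))$ layers pays for its own union bound over all centers. The second is the question of~\cite{MRSY24}: can linear codes on the GV bound be sampled in polynomial time from $o(n)$ bits?

\end{document}
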